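# The magnetic Beals criterion from one Wigner function estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Beals commutator criterion for magnetic pseudodifferential operators. The symbol of $T$ is written down as an absolutely convergent integral of the Wigner functions of the pairs $(Tg_z,g_z)$, where the $g_z$ are coherent states. The proof uses the Leibniz rule, the Cauchy–Schwarz inequality and basic properties of the Fourier transform. It also shows that commutators of order at most $k+2d+1$ control $k$ derivatives of the symbol. This order is optimal, already for zero field.

## 1. Statement

Let $d\ge1$. Let $A:\mathbb R^d\to\mathbb R^d$ be smooth, with all derivatives polynomially bounded. Assume that the field
$$B_{jl}=\partial_jA_l-\partial_lA_j$$
is bounded together with all its derivatives. Let $X_j$ be multiplication by $x_j$, and put
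$$D_j=-i\partial_j,\qquad \Pi_j=D_j-A_j,\qquad W=(X_1,\dots,X_d,\Pi_1,\dots,\Pi_d),$$
$$\varphi(x,y)=\int_0^1(x-y)\cdot A\big(y+r(x-y)\big)\,dr=-\varphi(y,x).$$
The scalar product of $L^2=L^2(\mathbb R^d)$ is linear in the second variable, and $\|\cdot\|$ is its norm.

For a continuous linear map $T:\mathscr S(\mathbb R^d)\to\mathscr S'(\mathbb R^d)$, write $\operatorname{ad}_{W_j}T=[W_j,T]$ and
$$\operatorname{ad}^\alpha T=\operatorname{ad}_{W_1}^{\alpha_1}\cdots\operatorname{ad}_{W_{2d}}^{\alpha_{2d}}T,\qquad M_N(T)=\max_{|\alpha|\le N}\|\operatorname{ad}^\alpha T\|_{L^2\to L^2}\in[0,\infty].$$
The maximum includes $\alpha=0$, that is, $T$ itself.

**Theorem.** *Suppose that $M_N(T)<\infty$ for every $N$. Then there is $a\in S^0_{0,0}(\mathbb R^{2d})$, that is, a smooth function bounded together with all its derivatives, such that for all $\Psi,\Phi\in\mathscr S(\mathbb R^d)$*
$$\langle\Psi,T\Phi\rangle=(2\pi)^{-d}\int\left(\iint e^{i\varphi(x,y)}e^{i\xi\cdot(x-y)}\,\overline{\Psi(x)}\,a\Big(\frac{x+y}2,\xi\Big)\Phi(y)\,dx\,dy\right)d\xi. \tag{1}$$

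*More precisely, if $M_{k+2d+1}(T)<\infty$ for some integer $k\ge0$, then (1) holds with $a\in C^k$, and*
$$\max_{|\nu|\le k}\|\partial^\nu a\|_\infty\le C\,M_{k+2d+1}(T), \tag{2}$$
*where $C$ depends only on $d$, $k$ and $B$.*

Taking for $A$ the transversal gauge of $B$ gives Theorem 1.2 of Cornean, Helffer and Purice [CHP18]. Taking $A=0$ gives their Theorem 1.1, the classical Beals criterion.

## 2. Previous proofs and what is new

For $A=0$ the criterion is due to Beals [Be]. Other proofs of it, or of Cordes' version for Heisenberg-smooth operators, are in [Co], [DS, Ch. 8] and [FL]. Iftimie, Măntoiu and Purice [IMP] proved the magnetic criterion, its converse, and the equivalence of the two Fréchet topologies involved. They use the magnetic Moyal algebra.

The simplest earlier proof of the magnetic criterion known to me is the Gabor frame proof of [CHP18]. It was reorganized in [CHP24] and adapted to other settings in [DLS] and [SC]. It has four stages:

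1. Expand $T$ on both sides in a magnetic Gabor frame, and prove off-diagonal decay of the resulting matrix.
2. Regularize or truncate the fourfold lattice series for the distribution kernel.
3. Use Stokes' theorem to rewrite the phases as fluxes through two triangles, and estimate the derivatives of these fluxes.
4. Obtain summability in the remaining momentum direction, and remove the regularization.

The proof below expands on one side only:
$$T=\int|Tg_z\rangle\langle g_z|\,dz.$$
It measures the concentration of a vector near the phase space point $z$ with the operators $W_j-z_j$. The commutator hypothesis then says directly that $Tg_z$ is concentrated near $z$. One lemma transfers this concentration to the symbol of $|Tg_z\rangle\langle g_z|$, and integrating these symbols gives $a$. No matrix, kernel theorem, regularization or flux estimate is needed. Neither the non-magnetic criterion nor any symbolic calculus is used.

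What is new is this argument, together with the explicit order in (2) for variable fields, which I have not seen stated. Section 4 shows that the order is optimal. For $A=0$, estimates by finitely many commutators are classical [DS, Ch. 8], and I claim no novelty for (2) in that case.

The ingredients are known. Magnetic coherent states and Wigner functions appear in [MP, MPR], and wave packets of the form used here appear in [FW]. Identity (3) below is (1.3) of [CHP18], and we reprove it. The idea that pseudodifferential operators send wave packets to concentrated "molecules" comes from time-frequency analysis [Gr]. Writing a symbol as an integral of confined pieces is an idea from [BL].

## 3. Proof of the theorem

Points of $\mathbb R^{2d}$ are written $z=(q,p)$ and $w=(t,\xi)$. Constants $C$ are independent of $z$, $w$, $T$ and the vectors $u,v$ below. Multi-index powers of non-commuting operators are always ordered with the index increasing from left to right.

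### The phase

Put $x_r=y+r(x-y)$. Differentiating the definition of $\varphi$, and using $A_j(x)=\int_0^1\frac d{dr}\big(rA_j(x_r)\big)dr$, we get
$$\partial_{x_j}\varphi(x,y)=\int_0^1\Big(A_j(x_r)+r\sum_l(x_l-y_l)\,\partial_jA_l(x_r)\Big)dr,$$
$$A_j(x)=\int_0^1\Big(A_j(x_r)+r\sum_l(x_l-y_l)\,\partial_lA_j(x_r)\Big)dr.$$
Hence
$$R_j(x,y):=A_j(x)-\partial_{x_j}\varphi(x,y)=-\sum_l(x_l-y_l)\int_0^1rB_{jl}(x_r)\,dr, \tag{3}$$
and so, for every multi-index $\gamma$,
$$|\partial^\gamma_{x,y}R_j(x,y)|\le C_\gamma(1+|x-y|). \tag{4}$$

For given $p$, put $P_j=\Pi_j-p_j$ and $\theta_p(x,y)=\varphi(x,y)+p\cdot(x-y)$. By the definition of $R_j$, as operators in the variable $x$,
$$P_j\,e^{i\theta_p(x,y)}=e^{i\theta_p(x,y)}\big(D_j-R_j(x,y)\big). \tag{5}$$

### Coherent states and Wigner functions

Fix $g\in C_c^\infty(\mathbb R^d)$ with $\|g\|^2=(2\pi)^{-d}$, and put
$$g_z(x)=e^{i\theta_p(x,q)}g(x-q).$$
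Plancherel's theorem in $p$ gives
$$\int|\langle g_z,u\rangle|^2dz=(2\pi)^d\iint|g(x-q)|^2|u(x)|^2\,dx\,dq=\|u\|^2.$$
By polarization,
$$\int\langle u,g_z\rangle\langle g_z,v\rangle\,dz=\langle u,v\rangle\qquad(u,v\in L^2). \tag{6}$$

The magnetic Wigner function of $u,v\in L^2$ is
$$\sigma(u,v)(t,\xi)=\int e^{-i\xi\cdot s}\,e^{-i\varphi(t+s/2,\,t-s/2)}\,u(t+s/2)\,\overline{v(t-s/2)}\,ds.$$
It is a Schwartz function when $u$ and $v$ are. Cauchy–Schwarz gives $|\sigma(u,v)|\le2^d\|u\|\|v\|$, so by density $\sigma(u,v)$ is always continuous. Plancherel's theorem in $\xi$ gives Moyal's identity
$$(2\pi)^{-d}\int\overline{\sigma(\Psi,\Phi)}\,\sigma(u,v)\,dw=\langle\Psi,u\rangle\langle v,\Phi\rangle. \tag{7}$$

We will show that the symbol of $T$ is
$$\boxed{\,a=\int_{\mathbb R^{2d}}\sigma(Tg_z,g_z)\,dz.\,} \tag{8}$$
To measure concentration near $z$, put
$$\|u\|_{z,N}=\max_{|\alpha|\le N}\|(W-z)^\alpha u\|=\max_{|\kappa|+|\beta|\le N}\|(x-q)^\kappa P^\beta u\|,$$
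with derivatives taken in the sense of distributions.

### Step 1. Both $g_z$ and $Tg_z$ are concentrated near $z$

By (5),
$$(x-q)^\kappa P^\beta g_z=e^{i\theta_p(x,q)}(x-q)^\kappa\big(D-R(x,q)\big)^\beta g(x-q).$$
This function is supported in $q+\operatorname{supp}g$. By (4) it is bounded uniformly in $z$.

For any $S:\mathscr S\to\mathscr S'$ we have $(W_j-z_j)S=[W_j,S]+S(W_j-z_j)$. Moving the factors through $T$ one at a time keeps their order and gives
$$(W-z)^\alpha Tg_z=\sum_{\gamma\le\alpha}\binom\alpha\gamma(\operatorname{ad}^\gamma T)(W-z)^{\alpha-\gamma}g_z.$$
Therefore
$$\|g_z\|_{z,N}\le C,\qquad\|Tg_z\|_{z,N}\le C\,M_N(T). \tag{9}$$

### Step 2. Concentrated vectors have concentrated Wigner functions

**Lemma.** *If $\|u\|_{z,N}$ and $\|v\|_{z,N}$ are finite and $|\mu|+|\nu|\le N$, then*
$$\big\|(w-z)^\mu\partial_w^\nu\sigma(u,v)\big\|_{L^\infty(\mathbb R^{2d})}\le C\,\|u\|_{z,N}\|v\|_{z,N}.$$

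*Proof.* We have $\sigma(u,v)=\mathcal F K_{u,v}$, where
$$K_{u,v}(x,y)=e^{-i\theta_p(x,y)}u(x)\overline{v(y)},\qquad \mathcal FG(t,\xi)=\int e^{-i(\xi-p)\cdot s}G(t+s/2,t-s/2)\,ds.$$
The map $\mathcal F$ is a linear change of variables followed by a partial Fourier transform. By the usual rules, valid for tempered distributions, the operators
$$t_j-q_j,\qquad\xi_j-p_j,\qquad D_{t_j},\qquad D_{\xi_j}$$
acting on $\mathcal FG$ correspond respectively to the operators
$$\tfrac12\big((x_j-q_j)+(y_j-q_j)\big),\qquad\tfrac12(D_{x_j}-D_{y_j}),\qquad D_{x_j}+D_{y_j},\qquad(y_j-q_j)-(x_j-q_j)$$
acting on $G$. It therefore suffices to bound $\mathcal FG$ for
$$G=(x-q)^\kappa(y-q)^\lambda D_x^\beta D_y^\gamma K_{u,v},\qquad|\kappa|+|\lambda|+|\beta|+|\gamma|\le N.$$

By (5) and the symmetry $K_{u,v}(x,y)=\overline{K_{v,u}(y,x)}$,
$$D_{x_j}K_{u,v}=K_{P_ju,\,v}+R_j(x,y)K_{u,v},\qquad -D_{y_j}K_{u,v}=K_{u,\,P_jv}+R_j(y,x)K_{u,v}.$$
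Apply the derivatives in $G$ one at a time, starting with $j=d$ and ending with $j=1$. Each one either puts a $P_j$ on $u$ or $v$, or produces a factor $R_j$, or differentiates a factor produced earlier. So $G$ is a finite linear combination, with fixed coefficients, of terms
$$m(x,y)\,K_{P^{\beta'}u,\,P^{\gamma'}v}(x,y),\qquad\beta'\le\beta,\quad\gamma'\le\gamma,$$
where $m$ is a product of at most $N-|\beta'|-|\gamma'|$ factors. Each factor is $x_j-q_j$, or $y_j-q_j$, or a derivative (possibly of order zero) of $R_j(x,y)$ or $R_j(y,x)$. By (4), each has modulus at most $C(1+|x-q|)(1+|y-q|)$. Hence
$$|G(x,y)|\le C\,\tilde u(x)\,\tilde v(y),\qquad\text{where}\quad\tilde u(x)=\sum_{|\beta'|\le N}(1+|x-q|)^{N-|\beta'|}\,|P^{\beta'}u(x)|,$$
and $\tilde v$ is defined in the same way. By Cauchy–Schwarz,
$$|\mathcal FG(t,\xi)|\le C\int\tilde u(t+s/2)\,\tilde v(t-s/2)\,ds\le C\|\tilde u\|\|\tilde v\|\le C\|u\|_{z,N}\|v\|_{z,N}.\qquad\square$$

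### Step 3. Integrate over $z$

Let $N=k+2d+1$, assume $M_N(T)<\infty$, and put $a_z=\sigma(Tg_z,g_z)$. By (9) and the Lemma, the distributional derivatives of $a_z$ up to order $N$ are bounded, so $a_z\in C^{N-1}\subset C^k$. The same two estimates give
$$|\partial^\nu a_z(w)|\le C\,M_N(T)\,(1+|w-z|)^{-2d-1}\qquad(|\nu|\le k). \tag{10}$$
Also, $a_z(w)$ is continuous in $z$, because $z\mapsto g_z$ is continuous in $L^2$.

The right side of (10) is integrable over $z\in\mathbb R^{2d}$. So the integral (8) converges absolutely, may be differentiated $k$ times under the integral sign, and defines a function $a\in C^k$ satisfying (2).

To prove (1), substitute $x=t+s/2$, $y=t-s/2$ in its inner integral. The right side of (1) becomes
$$(2\pi)^{-d}\int\overline{\sigma(\Psi,\Phi)}\,a\,dw.$$
Since $\sigma(\Psi,\Phi)$ is integrable, (10) allows us to insert (8) and apply Fubini's theorem. By (7) and then (6), the result is
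$$\int\langle\Psi,Tg_z\rangle\langle g_z,\Phi\rangle\,dz=\langle T^*\Psi,\Phi\rangle=\langle\Psi,T\Phi\rangle.$$

Finally, formula (8) does not involve $k$. If all $M_N(T)$ are finite, then (2) holds for every $k$, and $a\in S^0_{0,0}(\mathbb R^{2d})$. This proves the theorem. $\blacksquare$

## 4. The order $k+2d+1$ is optimal

This section is not needed for the theorem.

**Proposition.** *Let $A=0$, $d\ge1$ and $k\ge0$. There are operators $T_J$ with Schwartz Weyl symbols $b_J$ such that*
$$\sup_JM_{k+2d}(T_J)<\infty\qquad\text{and}\qquad|\partial_{\xi_1}^kb_J(0)|\to\infty\quad(J\to\infty).$$
*Since Weyl symbols are unique, (2) is false with $k+2d$ in place of $k+2d+1$.*

*Proof.* Let $h_n$, $n\in\mathbb N_0^d$, be the real orthonormal Hermite functions. They satisfy $h_n(-x)=(-1)^{|n|}h_n(x)$, where $|n|=n_1+\dots+n_d$. The ladder operators $(X_j-iD_j)/\sqrt2$ and $(X_j+iD_j)/\sqrt2$ send $h_n$ to $\sqrt{n_j+1}\,h_{n+e_j}$ and $\sqrt{n_j}\,h_{n-e_j}$ respectively. Put
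$$c_n=(1+|n|)^{-d-k/2},\qquad T_J=\sum_{|n|\le J}(-1)^{|n|}c_n\,|h_{n+ke_1}\rangle\langle h_n|.$$

A commutator of $T_J$ of order at most $k+2d$ is a fixed linear combination of operators $LT_JL'$, where $L$ and $L'$ are products of ladder operators with at most $k+2d$ factors in total. Each $LT_JL'$ shifts the Hermite index by a fixed vector, with weights of modulus at most $C(1+|n|)^{(k+2d)/2}c_n=C$. Thus $M_{k+2d}(T_J)$ is bounded independently of $J$.

By (7), the symbol of $T_J$ is
$$b_J=\sum_{|n|\le J}(-1)^{|n|}c_n\,\sigma(h_{n+ke_1},h_n).$$
The definition of $\sigma$ and the parity of $h_n$ give
$$\partial_{\xi_1}^k\sigma(h_{n+ke_1},h_n)(0)=2^d(-2i)^k(-1)^{|n|}\langle h_{n+ke_1},X_1^kh_n\rangle.$$
The last scalar product equals $2^{-k/2}\sqrt{(n_1+1)\cdots(n_1+k)}$. Using symmetry in the coordinates of $n$, and then $\max_j(1+n_j)\ge(1+|n|)/d$, we obtain
$$|\partial_{\xi_1}^kb_J(0)|\ge\sum_{|n|\le J}c_n(1+n_1)^{k/2}=\frac1d\sum_{|n|\le J}c_n\sum_{j=1}^d(1+n_j)^{k/2}\ge d^{-1-k/2}\sum_{|n|\le J}(1+|n|)^{-d}.$$
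The last sum diverges as $J\to\infty$. $\square$
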